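\documentclass[10pt]{amsart}
\usepackage[hmargin=1in,height=8.6in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[round]{natbib}
\renewcommand{\cite}{\citet}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\LD}{\mathcal{L}_{\mathcal{D}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Smoothness of the exercise boundary]{A short proof of the smoothness of the exercise boundary\\ of the American put for jump diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayraktar and Xing (\textit{SIAM J. Math. Anal.} 41(2):825--860, 2009) proved that the exercise boundary of the American put in a jump diffusion model is continuously differentiable before maturity, and smoother still when the jump law has a regular density. We give a short proof of both results. It rests on one comparison, between the time derivative of the price $V$ and the function $K-V+S\,\partial_SV$. The proof also shows that the density is not needed: for constant or smooth volatility, the boundary is infinitely differentiable for every jump law.
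\end{abstract}

\maketitle

\section{Introduction}

Consider a Brownian motion $B$ and an independent Poisson random measure $N$ with intensity $\lambda\,dt\,\nu(dz)$, where $\nu$ is a probability measure on $\R$ with $m\triangleq\int e^z\nu(dz)<\infty$. The stock price solves
\[
 \frac{dS_t}{S_{t-}}=\mu\,dt+\widetilde\sigma(S_{t-},t)\,dB_t+\int_\R(e^z-1)\,N(dt,dz),
 \qquad \mu\triangleq r-q+\lambda-\lambda m .
\]
Here $q\ge0$ is the dividend rate and $r>0$ the interest rate; for $r=0$ there is no exercise boundary. The volatility $\widetilde\sigma$ is of class $C^1$ and lies between two positive constants. We also take $\partial_t\widetilde\sigma$ to be bounded, which is automatic if $\widetilde\sigma$ does not depend on time. \cite{BX} do not list such a uniformity condition, but their proof uses one; see Remark~\ref{rem:hyp}. The put with strike $K$ and maturity $T$ has the price
\[
 V(S,t)\triangleq\sup_{t\le\tau\le T}\E\big\{e^{-r(\tau-t)}(K-S_\tau)^+\,\big|\,S_t=S\big\},
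\]
the supremum being over stopping times. It is exercised when the stock is below a critical price. We study the logarithm $b$ of that price as a function of the time to maturity.

Continuity of $b$ in jump models was studied by \cite{Pham}, \cite{YJB} and \cite{LM}. For its differentiability without jumps, see \cite{Fri} and \cite{CC}. With jumps, \cite{YJB} obtained $b\in C^1(0,T]$ when $r\ge q+\lambda\int_{\R_+}(e^z-1)\nu(dz)$, and \cite{BX} removed this restriction. Their proof starts from the continuity of $\partial_tV$ and the strict monotonicity of $b$. It applies Hopf's lemma along an auxiliary level curve, proves H\"older continuity of $b$ with exponent $1/2$ and then $5/8$, and solves a Volterra equation for the mixed derivative of $V$. Higher regularity then comes from Schauder estimates, for constant or smooth volatility, provided that $\nu$ has a sufficiently regular density. Later methods were developed for models without jumps. \cite{DL} pass from Lipschitz to $C^1$ boundaries by means of Bessel processes. \cite{JKO} prove smoothness in the Heston model through the blow-up analysis of \cite{AK} and the boundary Harnack inequality of \cite{Kuk}.

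The proof below needs only the maximum principle and $L^p$ estimates for linear equations. It has two main points.
\begin{enumerate}
\item The function $\Phi=K-V+S\,\partial_SV$ is nonnegative, vanishes in the exercise region, and solves the pricing equation with the \emph{positive} source $rK$, up to a drift term. It is therefore a barrier, and a comparison gives $|\partial_tV|\le C\Phi$. This one inequality shows that $\partial_tV$ is continuous, that $b$ is Lipschitz, and that $\partial_S^2V$ is positive at the boundary. Continuous differentiability follows in a few lines.
\item After the boundary is flattened by a translation, the jump operator commutes with $\partial_t$. One can then differentiate in time alone, and the regularity of $\nu$ never enters.
\end{enumerate}

Several ingredients come from earlier work. Bounding one derivative of the solution by another is a classical way to show that a free boundary is Lipschitz; see \cite{Caf} and \cite{SS}. The closest version is that of \cite{DS}, who compare probabilistic representations of the two derivatives. The inequality $\Phi\ge0$ is elementary and appears, for example, in \cite{JKO}. The function $J$ in \eqref{eq:J} is the one used by \cite{LM} and \cite{BX}. The flattening, the $L^p$ estimate for the flattened time derivative and the formula for $b'$ are in Section~5 of \cite{BX}, who adapt \cite{Sch} and use them once $b\in C^1$ is known. Reading $b'$ as a quotient of two solutions is the viewpoint of the boundary Harnack method. What we add is the use of $\Phi$ as a barrier, and the observation (2).

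Section~2 contains the basic estimates for the price. Section~3 proves the comparison and its two consequences. Sections~4 and~5 treat the first and the higher derivatives of $b$. The linear estimates (A1)--(A3) that we quote are stated in the Appendix.

The main results are Theorems~\ref{thm:lip}, \ref{thm:C1} and \ref{thm:smooth}. They contain Theorems~3.1, 4.1 and 5.1 of \cite{BX}, respectively. They do not use the standing assumption made there on $q$ and the support of $\nu$. To our knowledge, Theorem~\ref{thm:smooth} is new for general $\nu$.

\section{Basic estimates for the value function}

Put $u(x,t)\triangleq V(e^x,T-t)$ and $a(x,t)\triangleq\frac12\widetilde\sigma(e^x,T-t)^2$. Subscripts $x$, $t$, $\xi$ denote derivatives. Define
\[
 Iv(x,t)\triangleq\int_\R v(x+z,t)\,\nu(dz),\qquad
 \LD v\triangleq v_t-a(v_{xx}-v_x)-\mu v_x+(r+\lambda)v,\qquad \L\triangleq\LD-\lambda I .
\]
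Then $\L1=r$ and $\L e^x=qe^x$. Throughout, $\eps\in(0,T)$ and $p\in(3,\infty)$ are arbitrary, and constants may depend on them. We use only the following standard properties of the price.

\begin{proposition}\label{prop:known}
\textup{(i)} $V$ is continuous, convex in $S$, positive for $t<T$, and $(K-S)^+\le V\le K$, with $V(S,T)=(K-S)^+$.

\textup{(ii)} $u\in W^{2,1}_p((x_1,x_2)\times(\eps,T))$ for all $x_1<x_2$, and $\min\{\L u,\,u-(K-e^x)^+\}=0$ almost everywhere.
\end{proposition}

For constant volatility see \cite{Zhang} and \cite{YJB}. In general, stopping at the first jump turns the problem into an obstacle problem for $\LD$ with the bounded source $\lambda Iu$, as in \cite{Bay}. Part (ii) is then the classical local regularity for that problem; see \cite{BL}. Convexity is preserved by the diffusion between jumps \citep{Hob}, by multiplication by $e^z$, and by the maxima and limits of the Bermudan approximation. These facts say nothing about the regularity of $b$. They are also the starting point of \cite{BX}, who state (ii) in classical form.

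By (A3), $u_x$ is continuous for $t>0$. Set
\begin{equation}\label{eq:defs}
 w\triangleq u-K+e^x,\qquad \Phi\triangleq w_x-w=K-u+u_x,\qquad \C\triangleq\{(x,t):w(x,t)>0,\ 0<t\le T\}.
\end{equation}
Since $u>0$, the set $\C$ is the continuation region. Note that $0\le w\le e^x$ and $\Phi_x=u_{xx}-u_x$. In $\C$ we have $\L u=0$, that is,
\begin{equation}\label{eq:J}
 \LD w=J,\qquad J\triangleq qe^x-rK+\lambda Iw .
\end{equation}

\begin{lemma}\label{lem:basic}
There are a constant $x_0$ and a function $b:(0,T]\to(x_0,\log K)$ with $\C=\{x>b(t)\}$. For $t>0$, the function $\Phi$ is nondecreasing in $x$, positive in $\C$ and zero outside $\C$. Moreover
\[
 0\le\Phi\le K,\qquad -K\le u_x\le0,\qquad w_x=\Phi+w\ge0 .
\]
\end{lemma}

\begin{proof}
We have $J\le(q+\lambda m)e^x-rK$. So for all sufficiently negative $y$, the function $\psi=e^{y+1}(x-y)^2$ satisfies $\LD\psi\ge-rK/2\ge J$ on $(y-1,y+1)\times(0,T)$. It dominates $w$ on the parabolic boundary, and (A1) gives $w(y,t)=0$.

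As a function of $S=e^x$, $w$ is convex and nonnegative. It vanishes near $S=0$ and is positive at $S=K$. This gives $b$ and $x_0$. Where $w=0$, also $w_x=0$, so $\Phi=0$. Where $w>0$, the slope $e^{-x}w_x$ of the tangent exceeds the slope $e^{-x}w$ of the chord from the origin, so $\Phi>0$. Next, $\Phi_x=S^2\partial_S^2V\ge0$. Finally, a bounded convex function on $\R_+$ is nonincreasing, so $u_x\le0$. The remaining bounds follow from \eqref{eq:defs}.
\end{proof}

We now compare $u$ with its time shifts. For $0<|h|<\eps/2$ and $\eps\le t\le T_h\triangleq\min\{T,T-h\}$, write $v^h(x,t)=v(x,t+h)$ and
\[
 Z_h\triangleq\frac{u-u^h}{|h|}.
\]
Outside $\C$ we have $u=(K-e^x)^+\le u^h$. In $\C$ we have $\L u=0$, while Proposition~\ref{prop:known}(ii) at time $t+h$ gives $\L u^h\ge(a^h-a)\Phi^h_x$. Hence
\begin{equation}\label{eq:Z}
 \{Z_h>0\}\subset\C,\qquad \LD Z_h\le f_h\triangleq\lambda I|Z_h|+\|a_t\|_\infty|\Phi_x^h|\quad\text{a.e. in }\C .
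\end{equation}
We will use \eqref{eq:Z} twice. The first use gives a crude bound.

\begin{lemma}\label{lem:bounded}
The functions $u_t$ and $\Phi_x$ are bounded on $\R\times(\eps,T)$.
\end{lemma}

\begin{proof}
The function $u_t-au_{xx}$ is bounded. In $\C$ this follows from $\L u=0$, since $u$ and $u_x$ are bounded. Almost everywhere outside $\C$, it equals $ae^x\le aK$.

Let $v=\eta u$, where $\eta$ is a smooth cut-off that equals $1$ on $Q_y=(y-1,y+1)\times(\eps/2,T)$ and vanishes for $t\le\eps/4$ and for $|x-y|\ge2$. Then $v_t-av_{xx}$ is bounded uniformly in $y$. Since $\iint v_tv_{xx}=-\frac12\int v_x(x,T)^2dx\le0$,
\[
 \iint av_{xx}^2\le\iint(av_{xx}-v_t)\,v_{xx}\le C\|v_{xx}\|_{L^2}.
\]
Therefore
\begin{equation}\label{eq:L2}
 \sup_{y\in\R}\big(\|u_{xx}\|_{L^2(Q_y)}+\|u_t\|_{L^2(Q_y)}\big)<\infty .
\end{equation}
By \eqref{eq:L2} and Minkowski's inequality, $Z_h$ and $f_h$ are bounded in $L^2((y-1,y+1)\times(\eps,T_h))$, uniformly in $y$ and $h$. So \eqref{eq:Z} and (A1) give $Z_h\le C$ for $2\eps\le t\le T_h$. As $h$ may have either sign and $\eps$ is arbitrary, $u_t$ is bounded. Hence so are $u_{xx}$ and $\Phi_x$.
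\end{proof}

\begin{remark}\label{rem:hyp}\upshape
In Theorems~\ref{thm:lip} and~\ref{thm:C1}, the global bound on $a_t$ serves only to prove Lemma~\ref{lem:bounded}. It may be replaced by uniform H\"older continuity of $a$. Indeed, by \eqref{eq:L2} and the bound on $u_x$, the function $Iu$ is uniformly H\"older continuous for $t\ge\eps$. Interior Schauder estimates then bound $u_t$ for $x\ge\log K+1$, and the proof above is needed only on a compact set. \cite{BX} use hypotheses of both kinds without listing them. Their Appendix~A.1 applies global Schauder estimates, and their Appendix~A.2 takes a source term containing $a_t\Phi_x$ to be bounded. Neither proof covers a volatility that has neither property.
\end{remark}

By Lemma~\ref{lem:bounded}, the difference quotients of $u$ in $x$ and in $t$ solve equations for $\LD$ in $\C$ with locally bounded right-hand sides. By (A2), $u_x$ and $u_t$ are locally $W^{2,1}_p$ in $\C$, up to $t=T$. In particular $u_t$ and $u_{xx}$ are continuous in $\C$. We set $u_t=0$ outside $\C$, which agrees with the weak derivative. Differentiating $\L u=0$ gives $\L u_t=a_t\Phi_x$ and $\L u_x=a_x\Phi_x$. Since $\Phi=K-u+u_x$,
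\begin{equation}\label{eq:system}
 \L u_t=a_t\Phi_x,\qquad \L\Phi=rK+a_x\Phi_x\qquad\text{a.e. in }\C .
\end{equation}

\section{The exercise boundary is Lipschitz continuous}

\subsection{A barrier function}
When the volatility is constant, \eqref{eq:system} gives $\LD\Phi\ge rK$, so $\Phi$ is a strict supersolution. In general, a concave change of the unknown absorbs the term $a_x\Phi_x$.

\begin{lemma}\label{lem:barrier}
There are $M,c>0$ such that $\Psi\triangleq1-e^{-M\Phi}$ satisfies $\LD\Psi\ge c$ a.e. in $\C\cap\{x<\log K\}$.
\end{lemma}

\begin{proof}
Use \eqref{eq:system}, $I\Phi\ge0$ and $\Psi\ge M\Phi e^{-M\Phi}$ to get
\[
 \LD\Psi\ge Me^{-M\Phi}\big(rK+a_x\Phi_x+Ma\Phi_x^2\big)\ge Me^{-M\Phi}\Big(rK-\frac{a_x^2}{4Ma}\Big).
\]
The region is bounded, so the last bracket is at least $rK/2$ for large $M$. Take $c=Me^{-MK}rK/2$.
\end{proof}

The second use of \eqref{eq:Z} gives the central estimate.

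\begin{proposition}\label{prop:key}
There is a constant $C$ such that
\begin{equation}\label{eq:key}
 |u_t|\le C\Phi\qquad\text{on }\R\times[\eps,T].
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bounded}, $Z_h$ and $f_h$ are bounded uniformly in $h$. On $(x_0,\log K)\times(\eps,T_h)$ consider
\[
 Y\triangleq(t-\eps)Z_h-A\Psi,
\]
where $A$ is a large constant independent of $h$. By \eqref{eq:Z}, the set $\{Y>0\}$ lies in $\C$, and there
\[
 \LD Y\le Z_h+(t-\eps)f_h-Ac\le0 .
\]
We have $Y\le0$ at $t=\eps$, and at $x=x_0$, which is outside $\C$. For large $A$ we also have $Y\le0$ at $x=\log K$, because $\Psi(\log K,\cdot)$ is continuous and positive on $[\eps,T]$. By (A1),
\[
 (t-\eps)Z_h\le A\Psi\le AM\Phi .
\]
Letting $h\to0$ from both sides gives $(t-\eps)|u_t|\le AM\Phi$ in $\C\cap\{x\le\log K,\ t>\eps\}$, including $t=T$ by continuity. For $x\ge\log K$, $u_t$ is bounded and $\Phi$ is bounded away from zero. Outside $\C$, both vanish. Since $\eps$ is arbitrary, \eqref{eq:key} follows.
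\end{proof}

In particular, $u_t$ is continuous across the boundary.

\subsection{Lipschitz continuity and nondegeneracy}

\begin{theorem}\label{thm:lip}
The function $b$ is Lipschitz continuous on $[\eps,T]$.
\end{theorem}

\begin{proof}
By \eqref{eq:key}, $|w_t|\le C\Phi\le Cw_x$. So the locally Lipschitz function $w$ is nondecreasing in the directions $(C,1)$ and $(C,-1)$. For $s,t\in[\eps,T]$ this gives
\[
 0\le w\big(b(t)-C|t-s|,\,s\big)\le w(b(t),t)=0 .
\]
Thus $b(s)\ge b(t)-C|t-s|$. Now exchange $s$ and $t$.
\end{proof}

\begin{corollary}\label{cor:nondeg}
For every $t\in(0,T]$, $\Phi_x(b(t)+,t)=-J(b(t),t)/a(b(t),t)>0$.
\end{corollary}

\begin{proof}
Fix $t$. For $x>b(t)$, equation \eqref{eq:J} reads
\begin{equation}\label{eq:ode}
 a\Phi_x+J=u_t-\mu w_x+(r+\lambda)w .
\end{equation}
By \eqref{eq:key} and $w_x=\Phi+w$, the right-hand side is at most $Cw_x$ in absolute value. Letting $x\downarrow b(t)$ gives the equality.

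Suppose that $J(b(t),t)\ge0$. Since $w$ is nondecreasing in $x$, so is $J$, and $J\ge0$ for $x>b(t)$. Then \eqref{eq:ode} gives $w_{xx}=\Phi_x+w_x\le C'w_x$. As $w_x\ge0$ and $w_x(b(t),t)=0$, Gronwall's inequality forces $w_x=0$ for $x>b(t)$. This contradicts $w_x\ge w>0$ in $\C$.
\end{proof}

\section{The exercise boundary is of class $C^1$}

Since $b$ is Lipschitz, we may flatten it. Write $\widehat v(\xi,t)\triangleq v(b(t)+\xi,t)$. This substitution preserves local $W^{2,1}_p$ regularity and commutes with $I$, and $\partial_t\widehat v=\widehat{v_t}+b'\,\widehat{v_x}$ almost everywhere. Set
\[
 W\triangleq\widehat{u_t},\qquad P\triangleq\widehat\Phi .
\]
For $t\ge\eps$, both functions are bounded and continuous, by Lemma~\ref{lem:basic} and \eqref{eq:key}. Both vanish for $\xi\le0$. By \eqref{eq:system}, the pair $U=(W,P)$ satisfies, for $\xi>0$,
\begin{equation}\label{eq:flat}
 U_t-\widehat a\,U_{\xi\xi}-(\mu-\widehat a+b')U_\xi+(r+\lambda)U
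 =\lambda IU+\big(\widehat{a_t}\,P_\xi,\ rK+\widehat{a_x}\,P_\xi\big).
\end{equation}
We write $Y^\flat(t)\triangleq Y_\xi(0+,t)$ for the derivative of a function $Y$ at the flat boundary.

\begin{lemma}\label{lem:trace}
The derivatives $W_\xi$ and $P_\xi$ are continuous on $[0,1]\times[\eps,T]$. The functions $W^\flat$ and $P^\flat$ are H\"older continuous on $[\eps,T]$ with every exponent less than $1/2$, and $P^\flat>0$.
\end{lemma}

\begin{proof}
On $(0,2)\times(\eps/2,T)$, the coefficient $\widehat a$ is uniformly continuous. The other coefficients in \eqref{eq:flat} are bounded by Theorem~\ref{thm:lip}, and the right-hand side is bounded by Lemma~\ref{lem:bounded}. By (A2), $U\in W^{2,1}_p((0,1)\times(\eps,T))$ for every $p$. Now apply (A3). Positivity is Corollary~\ref{cor:nondeg}.
\end{proof}

\begin{theorem}\label{thm:C1}
We have $b\in C^1(0,T]$, and
\begin{equation}\label{eq:bprime}
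 b'=-W^\flat/P^\flat .
\end{equation}
Moreover, $b'$ is locally H\"older continuous with every exponent less than $1/2$.
\end{theorem}

\begin{proof}
For $\xi>0$ and $\eps\le s<t\le T$, the chain rule and $w_x=\Phi+w$ give
\[
 \widehat w(\xi,t)-\widehat w(\xi,s)=\int_s^t\big[W+b'\,(P+\widehat w)\big](\xi,\tau)\,d\tau .
\]
Divide by $\xi$ and let $\xi\downarrow0$. Since $w=w_x=0$ on the boundary and $w_{xx}$ is locally bounded, $\widehat w=O(\xi^2)$ uniformly in time. By Lemma~\ref{lem:trace}, we obtain
\[
 \int_s^t\big(W^\flat+b'P^\flat\big)\,d\tau=0 .
\]
So \eqref{eq:bprime} holds almost everywhere. Its right-hand side has the stated H\"older regularity, and $b$ is the integral of $b'$.
\end{proof}

\section{The exercise boundary is smooth for every jump law}

In this section we assume that $a$ belongs to $C_b^\infty$, the class of smooth functions on $\R\times[0,T]$ that are bounded together with each of their derivatives. Constant volatility is the main example. Nothing further is assumed about $\nu$.

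By \eqref{eq:bprime}, equation \eqref{eq:flat} is a system for $(W,P)$ on a fixed domain. We show that the form of this system is preserved by differentiation in time. Define
\[
 \|Y\|_\eps\triangleq\sup_{y\ge0}\|Y\|_{L^4((y,y+1)\times(\eps,T))},\qquad
 \tn{Y}_\eps\triangleq\|Y\|_\eps+\|Y_\xi\|_\eps+\|Y_{\xi\xi}\|_\eps+\|Y_t\|_\eps .
\]
Let $E$ be the space of continuous functions on $\R\times(0,T]$ that vanish for $\xi\le0$ and have $\tn Y_\eps<\infty$ for every $\eps$. If $Y\in E$, then by (A3) $Y$ and $Y_\xi$ are bounded and continuous on $[0,\infty)\times[\eps,T]$. For $Y\in E$ and $\kappa>0$,
\begin{equation}\label{eq:interp}
 \|IY\|_\eps\le\|Y\|_\eps,\qquad
 \|Y_\xi\|_\eps+\|Y^\flat\|_\eps\le\kappa\|Y_{\xi\xi}\|_\eps+C_\kappa\|Y\|_\eps .
\end{equation}
The first inequality is Minkowski's. The second follows by applying $\sup|\phi'|\le\kappa\|\phi''\|_{L^4}+C_\kappa\|\phi\|_{L^4}$ on unit intervals, at each fixed time. If $Y\in E$ vanishes for $t\le\eps$, then (A2) on translates of one rectangle gives
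\begin{equation}\label{eq:CZ}
 \tn Y_\eps\le C\big(\|\widehat a^{-1}Y_t-Y_{\xi\xi}\|_\eps+\|Y\|_\eps\big).
\end{equation}

Call a vector $U\in E^n$ with first two entries $W,P$ \emph{admissible} if
\begin{equation}\label{eq:adm}
 \widehat a^{-1}U_t-U_{\xi\xi}=G\qquad\text{for }\xi>0,
\end{equation}
where each entry of $G$ is a polynomial in $1/P^\flat$ and the entries of $U$, $U_\xi$, $IU$, $U^\flat$, with coefficients of the form $\widehat\gamma$, $\gamma\in C_b^\infty$.

\begin{lemma}\label{lem:step}
If $U$ is admissible, then $U_t\in E^n$ and $(U,U_t)$ is admissible.
\end{lemma}

\begin{proof}
For $0<h<\eps/2$, let $D_hU\triangleq(U-U^{-h})/h$ be the backward difference quotient in time. Then $\|D_hU\|_\eps\le\|U_t\|_{\eps/2}$. For $t\ge\eps/2$, the arguments of the polynomial $G$ are bounded, and $P^\flat$ is bounded away from zero. Its coefficients, like $\widehat a^{-1}$, are Lipschitz in $t$ because $b$ is. Hence for $t>\eps$,
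\[
 |D_hG|\le C\big(1+|D_hU|+|ID_hU|+|D_hU_\xi|+|D_hU^\flat|\big).
\]
The function $Y\triangleq(t-\eps)^+D_hU$ belongs to $E^n$, and for $t>\eps$ it solves
\[
 \widehat a^{-1}Y_t-Y_{\xi\xi}=(t-\eps)\big[D_hG-D_h(\widehat a^{-1})\,U_t^{-h}\big]+\widehat a^{-1}D_hU .
\]
By \eqref{eq:CZ}, and \eqref{eq:interp} with $\kappa$ small,
\[
 \tn Y_\eps\le C\big(1+\|Y_\xi\|_\eps+\|Y^\flat\|_\eps\big)\le\tfrac12\tn Y_\eps+C',
\]
with constants independent of $h$. So $\tn{D_hU}_{2\eps}$ stays bounded as $h\to0$. By weak compactness and (A3), $U_t\in E^n$, and $D_hU$ and $D_hU_\xi$ converge locally uniformly on $\{\xi\ge0,\ t>0\}$. In particular,
\[
 \partial_t(IU)=I(U_t),\qquad \partial_t(U^\flat)=(U_t)^\flat .
\]
Differentiating \eqref{eq:adm} now gives
\[
 \widehat a^{-1}(U_t)_t-(U_t)_{\xi\xi}=\partial_tG-\partial_t(\widehat a^{-1})\,U_t .
\]
By \eqref{eq:bprime}, $\partial_t\widehat\gamma=\widehat{\gamma_t}-\widehat{\gamma_x}\,W^\flat/P^\flat$ for every $\gamma\in C_b^\infty$. So the right-hand side is a polynomial of the required kind for the vector $(U,U_t)$.
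\end{proof}

\begin{theorem}\label{thm:smooth}
If $a\in C_b^\infty$, in particular if the volatility is constant, then $b\in C^\infty(0,T]$.
\end{theorem}

\begin{proof}
For $t\ge\eps$, the coefficients and the right-hand side of \eqref{eq:flat} are now bounded on the whole half-line, and $\widehat a$ is uniformly continuous. So (A2) gives $(W,P)\in E^2$. Dividing \eqref{eq:flat} by $\widehat a$ and inserting \eqref{eq:bprime} shows that $(W,P)$ is admissible. By Lemma~\ref{lem:step} and induction, all time derivatives of $W$ and $P$ belong to $E$. Hence $W^\flat$ and $P^\flat$ are in $C^\infty(0,T]$, and by \eqref{eq:bprime} so is $b$.
\end{proof}

\appendix
\section{Linear parabolic estimates}

Let $Q=(x_1,x_2)\times(t_1,t_2)$ be a bounded rectangle. Its parabolic boundary consists of its bottom and its two sides. Let $Q'\subset Q$ be a rectangle at positive distance from the parabolic boundary. Let
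\[
 Lv=v_t-\alpha v_{xx}-\beta v_x+\gamma v,
\]
with bounded measurable coefficients, $\inf\alpha>0$ and $\gamma\ge0$, and let $3<p<\infty$. The constants below depend on the size of $Q$, on the distance just mentioned, and on the bounds for the coefficients. In (A2) they also depend on $p$ and on the modulus of continuity of $\alpha$.

\medskip\noindent\textbf{(A1) Maximum principles.}
\emph{Let $v\in C(\overline Q)$ be locally $W^{2,1}_p$ in $\{v>0\}$, with $Lv\le f$ a.e. on that set, where $0\le f\in L^2(Q)$. Then
\[
 \sup_{Q'}v\le C\big(\|v\|_{L^2(Q)}+\|f\|_{L^2(Q)}\big).
\]
If $f=0$ and $v\le0$ on the parabolic boundary, then $v\le0$ in $Q$.}

These are the local and the weak maximum principle for strong subsolutions in one space dimension; see Chapter~VII of \cite{Lie}. There the inequality is assumed in all of $Q$. To reduce to that case, drop the term $\gamma v$ and consider $\phi(v)$. Here $\phi$ is a smooth convex approximation of $s^+$ that vanishes on a neighbourhood of $(-\infty,0]$ and satisfies $0\le\phi'\le1$.

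\medskip\noindent\textbf{(A2) $L^p$ estimates.}
\emph{Let $\alpha$ be continuous on $\overline Q$. Let $v\in C(\overline Q)$ be locally $W^{2,1}_p$ in $Q$, with $Lv\in L^p(Q)$. Then
\[
 \|v\|_{W^{2,1}_p(Q')}\le C\big(\|Lv\|_{L^p(Q)}+\|v\|_{L^p(Q)}\big).
\]
If $v=0$ on the side $x=x_1$, then $Q'$ may reach that side.}

See Chapter~IV, \S\S9--10, of \cite{LSU}. No prior regularity up to the side is needed. Indeed, by (A1), a cut-off of $v$ coincides with the $W^{2,1}_p$ solution of the Dirichlet problem given by Theorem~9.1 of that chapter.

\medskip\noindent\textbf{(A3) Embedding.}
\emph{If $v\in W^{2,1}_p(Q)$, then $v$ and $v_x$ are H\"older continuous on $\overline Q$, with exponent $1-3/p$ in $x$ and $(1-3/p)/2$ in $t$. Their H\"older norms are bounded by a multiple of $\|v\|_{W^{2,1}_p(Q)}$.}

See Lemma~3.3 in Chapter~II of \cite{LSU}.

\end{document}
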